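\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\D{\mathbb{D}}
\def\Z{\mathbb{Z}}
\def\CC{\mathcal{C}}
\def\eps{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Babenko's equation and the Bernoulli condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Babenko's equation has Hardy space solutions which violate the Bernoulli condition, and we find a sharp smoothness condition that rules them out.
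\end{abstract}

\maketitle

\section{Introduction}

Let $\CC$ be the periodic Hilbert transform, and let $H^{1,1}_{\R}$ be the space of real, $2\pi$-periodic, absolutely continuous functions $w$ for which $\CC w'$ is integrable. This paper concerns the solutions $w \in H^{1,1}_{\R}$ of {\em Babenko's equation}
\begin{equation}\label{babenko}
\CC w' = \lambda \big( w + w\, \CC w' + \CC(w w') \big), \qquad \lambda > 0,
\end{equation}
and asks which of them satisfy the {\em Bernoulli condition}
\begin{equation}\label{bernoulli}
(1 - 2 \lambda w) \big( w'^2 + (1 + \CC w')^2 \big) = 1 \quad \text{almost everywhere}.
\end{equation}

The question comes from the theory of steady periodic gravity waves on deep water, or Stokes waves. In conformal variables the surface of such a wave is the {\em profile} $t \mapsto (t + \CC w(t), w(t))$, and \eqref{bernoulli} says that the pressure is constant along it. Equation \eqref{babenko} is quadratic and variational, and since \cite{Babenko, BDT} it has been widely used in place of \eqref{bernoulli}. Its smooth solutions do satisfy \eqref{bernoulli}. However, the highest Stokes wave is not smooth, and so one is led to larger classes such as $H^{1,1}_{\R}$.

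Toland \cite{Toland00} proved that a solution in this class satisfies \eqref{bernoulli} if and only if $1 - 2\lambda w \geq 0$. Whether this always happens was then studied by Shargorodsky and Toland \cite{ST1, ST2, ST3}, whose results give \eqref{bernoulli} when $w' \in L^{3/2}$. The question is stated explicitly in \cite{Sh}, where the declared aim is to prove that $1 - 2\lambda w$ cannot change sign. To our knowledge it has remained open.

We show that the answer is negative. For every $\lambda > 0$, equation \eqref{babenko} has uncountably many solutions in $H^{1,1}_{\R}$ for which $1 - 2 \lambda w$ changes sign (Theorem \ref{main} and Corollary \ref{alllambda}). Their derivatives belong to weak $L^{3/2}$, so the exponent $3/2$ cannot be lowered. Their profiles are simple curves, smooth apart from isolated corners of $60^{\circ}$, in contrast with the $120^{\circ}$ corner of the highest wave \cite{AFT, Plotnikov}. They also accumulate at $w = 0$ in the energy space $H^{1/2}$.

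We improve the positive results as well. A solution satisfies \eqref{bernoulli} precisely when $\|w(\cdot + h) - w\|_{L^3} = o(h^{2/3})$ (Theorem \ref{criterion}). Our examples obey this estimate with $O$ in place of $o$.

The construction rests on the fact that, for any solution, the left side of \eqref{bernoulli} extends analytically to the unit disk. We prescribe it to be a rational function with two poles on the circle. This turns \eqref{babenko} into an integral equation related to that of Nekrasov, which we solve in Section \ref{solving}. The geometry of the solutions is treated in Section \ref{profile}.

\section{Notation and first observations}

We identify $2\pi$-periodic functions with functions on the boundary of the unit disk $\D$. The mean of $v$ is $\langle v \rangle$ and its $L^p$ norm is $\|v\|_p$. We write $H^1$ for the Hardy space of $\D$, $W^{1,p}$ and $H^{\pm 1/2}$ for periodic Sobolev spaces, and $C^{\alpha}$ for H\"older spaces. Our sign convention is $\CC \cos nt = \sin nt$ for $n \geq 1$, so that $\Lambda v := \CC v'$ is the Fourier multiplier $|n|$.

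Standard facts about Hardy spaces and conjugate functions are taken from \cite{Garnett, Zygmund}. One of them is the local form of Privalov's theorem. If a function is bounded and analytic in a half disk, and its real part is $C^{k, 1/2}$ on the diameter, then the function is $C^{k, 1/2}$ on every smaller closed half disk, with the corresponding estimate.

By a {\em solution} we always mean a function $w \in H^{1,1}_{\R}$ which satisfies \eqref{babenko} almost everywhere. For $w \in H^{1,1}_{\R}$ put
$$
a := 1 - 2\lambda w, \qquad F := 1 + \CC w' - i w'.
$$
Then $F \in H^1$, $F(0) = 1$, and \eqref{bernoulli} reads $a |F|^2 = 1$. The following reformulation is due to Toland \cite{Toland00}.

\begin{Lemma}\label{RH}
A function $w \in H^{1,1}_{\R}$ is a solution if and only if $\Psi := a \overline{F}$ belongs to $H^1$ and $\Psi(0) = 1$.
\end{Lemma}

\begin{proof}
Equation \eqref{babenko} can be written $a(1 + \CC w') + \CC(a w') = 1$, that is, $\Re \Psi = 1 - \CC (\Im \Psi)$. Since $\Psi \in L^1$ and $\Im \Psi = a w'$ has mean zero, this is equivalent to the stated condition.
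\end{proof}

For a solution, $\langle \Re \Psi \rangle = 1$ gives $\langle w \Lambda w \rangle = -\langle w \rangle$. Approximating $w$ uniformly by its Fej\'er means, we obtain
\begin{equation}\label{energy}
\sum_{n \in \Z} |n| |\widehat{w}(n)|^2 = - \langle w \rangle.
\end{equation}
In particular $w \in H^{1/2}$ and $F \in H^{-1/2}$.

\section{A criterion for the Bernoulli condition}

Write $\delta_h w := w(\cdot + h) - w$. The proof below adapts the commutator method used in \cite{CET, CCFS} to establish conservation of energy for the Euler equations.

\begin{Theorem}\label{criterion}
For a solution $w$ of \eqref{babenko}, the following are equivalent:
\begin{enumerate}
\item[(i)] $w$ satisfies \eqref{bernoulli};
\item[(ii)] $w \in C^{2/3}$;
\item[(iii)] $\|\delta_h w\|_3 = o(h^{2/3})$ as $h \to 0^{+}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
If (i) holds, then $a \geq 0$ and $a\, a'^2 \leq 4 \lambda^2$. Thus $a^{3/2}$ is Lipschitz, which gives (ii). If (ii) holds, then $\|\delta_h w\|_3^3 \leq \|\delta_h w\|_{\infty}^2 \|\delta_h w\|_1 = O(h^{7/3})$, which gives (iii).

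Assume (iii). For $0 < h < 1$, let $v_h = \mathcal{P}_h * v$ be the Poisson integral of $v$ on the circle of radius $e^{-h}$, and set $[v, y]_h := (v y)_h - v_h y_h$. The function $R := \Psi F$ is analytic in $\D$, and
\begin{equation}\label{Rcomm}
R(e^{-h + it}) = a_h(t) |F_h(t)|^2 + [a, \overline{F}]_h(t)\, F_h(t).
\end{equation}

Let $a^j$ and $b^j$ be the parts of the Fourier series of $a$ and $\overline{F}$ with $2^{j - 1} < |n| \leq 2^j$ (with $|n| \leq 1$ when $j = 0$). By (iii) and the theorems of Jackson, Bernstein and M.~Riesz,
$$
\|a^j\|_3 = o(2^{-2j/3}), \qquad \|b^j\|_3 = o(2^{j/3}).
$$
If the spectrum of $v$ lies in $\{|n| \geq N\}$ and $1 < p < \infty$, then splitting $v$ with the Riesz projection gives $\|v_h\|_p \leq C_p e^{-Nh} \|v\|_p$. Summing over the blocks, we get
\begin{equation}\label{Fh}
\|F_h\|_3 = o(h^{-1/3}).
\end{equation}

For fixed $h$ and $t$, the form $[v, y]_h(t)$ is continuous on $H^{1/2} \times H^{-1/2}$. Hence $[a, \overline{F}]_h = \sum_{j, k} [a^j, b^k]_h$. Put $p = 2^j h$ and $q = 2^k h$, so that
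$$
\|a^j\|_3 \|b^k\|_3 \leq C h^{1/3} p^{-2/3} q^{1/3}.
$$
We use the identity
$$
[v, y]_h(t) = \iint \mathcal{P}_h(s) \mathcal{P}_h(s') \big( v(t - s) - v(t - s') \big) y(t - s)\, ds\, ds',
$$
together with $\|\delta_s a^j\|_3 \leq 2 \min(1, 2^j |s|) \|a^j\|_3$ and $\int_{-\pi}^{\pi} \mathcal{P}_h(s) |s|^{5/6} ds \leq C h^{5/6}$. They yield
$$
\|[a^j, b^k]_h\|_{3/2} \leq C \min(1, p^{5/6}) \|a^j\|_3 \|b^k\|_3.
$$
Therefore the terms with $|j - k| \leq 2$ contribute $O(h^{1/3})$ in $L^{3/2}$.

If $|j - k| \geq 3$, then $a^j b^k$ and one of its two factors have spectrum in $\{|n| \geq 2^{\max(j, k) - 2}\}$. The factor $\min(1, p^{5/6})$ may then be replaced by $e^{-(p + q)/8}$ and so, on taking a weighted geometric mean, by $p^{3/4} e^{-(p + q)/80}$. These terms also contribute $O(h^{1/3})$.

By \eqref{Rcomm}, \eqref{Fh} and H\"older's inequality, the means of $|\Im R|$ over the circles of radius $e^{-h}$ tend to zero with $h$. These means increase with the radius, so $\Im R \equiv 0$ and $R \equiv R(0) = 1$. The boundary function of $R$ is $a |F|^2$, and (i) follows.
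\end{proof}

\begin{Corollary}\label{sufficient}
A solution $w$ satisfies \eqref{bernoulli} in each of the following cases:
\begin{enumerate}
\item[(i)] $w'$ lies in the closure of $L^{\infty}$ in $L^{3/2, \infty}$, for instance $w' \in L^{3/2, q}$ with $q < \infty$;
\item[(ii)] $w' \in L^p$ and $w \in C^{\alpha}$, where $1 \leq p \leq \frac32$ and $\alpha = \frac{2 - p}{3 - p}$.
\end{enumerate}
In particular, every solution in $C^{1/2}$ satisfies \eqref{bernoulli}.
\end{Corollary}

\begin{proof}
The function $\delta_h w$ is the convolution of $w'$ with the indicator of an interval of length $h$. The weak Young inequality gives
\begin{equation}\label{young}
\|\delta_h w\|_3 \leq C h^{2/3} \|w'\|_{L^{3/2, \infty}}.
\end{equation}
A bounded summand of $w'$ contributes only $O(h)$ to the convolution, and this settles (i). In case (ii), write
$$
h^{-2} |\delta_h w|^3 = |h^{-1} \delta_h w|^p \cdot |h^{-\alpha} \delta_h w|^{3 - p}.
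$$
The first factor converges in $L^1$. The second is bounded and tends to zero almost everywhere. Hence the integral of the product tends to zero.
\end{proof}

\section{The question of Shargorodsky and Toland}

Here is our main result.

\begin{Theorem}\label{main}
There is a $\lambda_0 > 0$ such that, for each $\lambda \in (0, \lambda_0]$, equation \eqref{babenko} has a family of distinct even solutions $w_A$, indexed by all large real numbers $A$, with the following properties.
\begin{enumerate}
\item[(i)] The function $w_A$ is strictly decreasing on $[0, \pi]$, and $1 - 2 \lambda w_A$ changes sign at a point $t_A \in (0, \pi)$. Outside $\pm t_A + 2\pi\Z$, the function $w_A$ is $C^{\infty}$ and the equality in \eqref{bernoulli} fails at every point.
\item[(ii)] We have $|w_A'(t)| \leq C_A |t - t_A|^{-2/3}$ on $[0, \pi]$. Hence $w_A' \in L^{3/2, \infty}$, $w_A \in C^{1/3}$, and $\|\delta_h w_A\|_3 = O(h^{2/3})$.
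\item[(iii)] As $A \to \infty$, $w_A \to 0$ in $H^{1/2}$.
\item[(iv)] The profile of $w_A$ is a simple curve.
\item[(v)] At $t = \pm t_A$ the profile has a corner of opening $\pi/3$ with a horizontal bisector.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{alllambda}
For every $\lambda > 0$, each neighborhood of $0$ in $H^{1/2}$ contains uncountably many solutions $w \in H^{1,1}_{\R}$ of \eqref{babenko} which have a simple profile, satisfy $w' \in L^{3/2, \infty}$, and violate \eqref{bernoulli}.
\end{Corollary}

\begin{proof}
Choose an integer $n \geq \lambda/\lambda_0$ and apply Theorem \ref{main} with the parameter $\lambda/n$. The functions $w_A(nt)/n$ solve \eqref{babenko} with the parameter $\lambda$, and they have the stated properties.
\end{proof}

In this section we reduce parts (i) and (ii) to an integral equation. The other three parts are proved in Section \ref{profile}.

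\subsection*{An integral equation on the line}

Let $A \geq 100$ be large, and let
$$
L := \log A, \qquad P \in [2, L], \qquad T := AP.
$$
From now on $c$ and $C$ denote positive absolute constants, which may change from line to line. Constants depending on $A$ are written $C_A$. In the upper half-plane $\C_+$ define
$$
Q(z) := \frac{1 - iz/A}{\sqrt{1 - z^2}}, \qquad \beta(z) := -\arg(1 - iz/A) = \arctan \frac{\Re z}{A + \Im z},
$$
where the root is positive on the imaginary axis. On $\R$ define
$$
\omega(x) := \frac{|Q(x)|}{1 + x^2/T^2}, \qquad \rho(x) := \frac{|x^2 - 1|}{x^2 + 1}.
$$
Directly from the definition,
\begin{equation}\label{omega1}
\omega(x) \leq C\, \frac{1/x + 1/A}{1 + x^2/T^2}, \qquad x \geq 2.
\end{equation}
Since $A^{-1}(1 + x^2/T^2)^{-1} \leq A^{-1} (T/x)^{1/2} \leq x^{-1/2}$ and $P \leq L$, it follows that
\begin{equation}\label{omega2}
\omega(x) \leq C |x - 1|^{-1/2} \quad (x > 0), \qquad \int_0^{\infty} \omega(x)\, dx \leq CL.
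\end{equation}

Suppose that $g \geq 0$ is even and $\log g \in L^2(dx/(1 + x^2))$. Let $f = u + i\Theta$ be the analytic function on $\C_+$ which is real on the imaginary axis and whose real part is the Poisson integral of $-\frac13 \log g$. Then $u$ is even and $\Theta$ is odd in $\Re z$. With $g$ and $P$ we associate
$$
\Phi := Q e^f, \qquad \psi := \Theta - \beta, \qquad \Gamma := e^{-3 u(iT)},
$$
and
\begin{equation}\label{vartheta}
\vartheta(x) := \begin{cases} \Theta(x) - \beta(x), & 0 < x < 1, \\ \Theta(x) - \beta(x) + \pi/2, & x > 1. \end{cases}
\end{equation}
Thus $\Phi = |Q| g^{-1/3} e^{i \vartheta}$ on $(0, \infty)$ and $\Phi(-\overline{z}) = \overline{\Phi(z)}$. Finally, set
$$
\kappa := \frac{P(P - 1)}{(P + 1)^2} \cdot \frac{\sqrt{1 + T^2}}{T},
$$
and note that $\frac29 \leq \kappa \leq 2$.

\begin{Proposition}\label{exist}
If $\lambda > 0$ is smaller than a certain absolute constant and $A \geq A_0(\lambda)$, then there are $P \in [2, L]$ and an even function $g$, continuous on $\R \cup \{\infty\}$, such that
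\begin{equation}\label{system}
g(x) = \Big| \int_1^{x} \omega(s) \sin \vartheta(s)\, ds \Big| \quad (x > 0), \qquad P = 6 \lambda \kappa \Gamma.
\end{equation}
Moreover:
\begin{enumerate}
\item[(a)] $\Theta \geq 0$ and $\psi \leq \pi/2$ in the first quadrant, and $\psi \geq 0$ almost everywhere on $(0, \frac32)$;
\item[(b)] $c \rho^{1/2} \leq g \leq CL \rho^{1/2}$ on $\R$;
\item[(c)] $g(\sqrt{A}) \geq cL$ and $cL \leq \Gamma \leq CL$.
\end{enumerate}
\end{Proposition}

We prove this in Section \ref{solving}, and first draw some consequences. By (a), $0 \leq \vartheta \leq \pi$. By (c) and \eqref{system},
\begin{equation}\label{Psize}
c \lambda L \leq P \leq C \lambda L.
\end{equation}
By (b) and Poisson integration,
\begin{equation}\label{ef}
c L^{-1/3} \leq e^{u(z)} \Big| \frac{z^2 - 1}{(z + i)^2} \Big|^{1/6} \leq C, \qquad z \in \C_+.
\end{equation}

\subsection*{Back to the disk}

\begin{proof}[Proof of Theorem \ref{main} (i) and (ii)]
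We transfer functions to $\D$ by the conformal map $z = iT(1 - \zeta)/(1 + \zeta)$. It sends $0$ to $iT$ and $e^{it}$ to $x = T \tan(t/2)$. Since $dx/dt = \frac{T}{2}(1 + x^2/T^2)$, the first equation in \eqref{system} becomes
\begin{equation}\label{dgdt}
\frac{dg}{dt} = \frac{T}{2} \sgn(|x| - 1) \Im \big( Q e^{i \Theta} \big).
\end{equation}
Let $t_A := 2 \arctan(1/T)$, which corresponds to $x = 1$. Away from $\pm t_A$, the function $Q$ is smooth in $t$ (also at $t = \pi$), and $g$ is positive and locally Lipschitz. Applying Privalov's theorem and \eqref{dgdt} alternately, we find that $g$ and $\Theta$ are $C^{\infty}$ there.

Now put
$$
\mu := \Phi(iT) = \frac{1 + P}{\sqrt{1 + T^2}}\, \Gamma^{-1/3},
$$
and define
\begin{equation}\label{defa}
F := \frac{\Phi}{\mu}, \qquad a := \frac{P + 1}{P - 1} \sgn(|x| - 1) \Big( \frac{g}{\Gamma} \Big)^{2/3}, \qquad w_A := \frac{1 - a}{2\lambda}.
\end{equation}
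The function $F$ is outer in $\D$ and equals $1$ at the origin. By (b), $|F| \leq C_A |t - t_A|^{-2/3}$ on $[0, \pi]$, so $F \in H^1$. The function $a$ is continuous, and for $t \neq \pm t_A$ equations \eqref{dgdt} and \eqref{system} give
$$
\frac{da}{dt} = \frac{P + 1}{P - 1} \cdot \frac{T \mu}{3\, \Gamma^{2/3}} \Im F = \frac{P}{3 \kappa \Gamma} \Im F = 2 \lambda \Im F.
$$
Hence $w_A' = -\Im F$, so that $w_A \in H^{1,1}_{\R}$ and $F = 1 + \CC w_A' - i w_A'$. Together with \eqref{young}, this gives the estimates in (ii).

On the boundary we have $a |F|^2 = R(x)$, where
$$
R(z) := \frac{T^2 + 1}{P^2 - 1} \cdot \frac{1 + z^2/A^2}{z^2 - 1}, \qquad R(iT) = 1.
$$
Therefore $a \overline{F}$ is the boundary function of $R/F$, which is a constant multiple of
$$
\frac{1 + iz/A}{1 - iz/A}\, e^{-f}\, Q.
$$
The first two factors are bounded, and the third belongs to $H^1$ as a function on $\D$. Also $R/F$ equals $1$ at the origin of $\D$. By Lemma \ref{RH}, $w_A$ is a solution.

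As $R$ is a nonconstant M\"obius function of $z^2$, it takes the value $1$ only at $\pm iT$. So the equality in \eqref{bernoulli} holds nowhere. Moreover, $a|F|^2$ is a multiple of $(1 + P^2 \tan^2 \frac{t}{2})/(T^2 \tan^2 \frac{t}{2} - 1)$. Thus $w_A$ determines $P$, $T$ and $A = T/P$, and the solutions are distinct.

By \eqref{defa}, $a$ changes sign at $t_A$. Since $\sin \vartheta \geq 0$, the function $w_A$ is nonincreasing on $[0, \pi]$. If it were constant on an interval, then $u$ and $\Theta - \beta$ would be constant on an interval of $\R$. By boundary uniqueness we would have $f'(z) = iA/(A^2 + z^2)$ in $\C_+$, which is impossible at $z = iA$. This completes the proof of (i).
\end{proof}

\section{Solving the integral equation}\label{solving}

The first equation in \eqref{system} is a weighted relative of Nekrasov's equation for the highest wave. As in the classical theory of that equation \cite{KN, Toland78, Toland96}, we solve a nonsingular problem and pass to a limit. The new difficulty is that $g$ decreases on $(0, 1)$, so the positivity of $\vartheta$ no longer follows from the positivity of a kernel.

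In this section we regard functions on $\R \cup \{\infty\}$ as periodic functions of $\sigma$, where $x = \tan(\sigma/2)$. The operators $\CC$ and $\Lambda$ act in the variable $\sigma$. In particular $\Theta = \CC u$.

\subsection*{A maximum principle}

\begin{Lemma}\label{maxpr}
Let $v \in W^{1, 3/2}$ be real and odd, and let $\delta \geq 0$. Suppose that $\Lambda v \geq -\delta \sin \sigma$ almost everywhere on $\{\sigma \in (0, \pi) : v(\sigma) < 0\}$, and that
$$
\int_0^{\pi} \max(v, 0) \sin \sigma\, d\sigma \geq 4 \pi \delta.
$$
Then $v \geq 0$ on $(0, \pi)$.
\end{Lemma}

\begin{proof}
Let $v_{\pm}$ be the odd functions equal to $\max(\pm v, 0)$ on $(0, \pi)$, and let $I_{\pm} := \int_0^{\pi} v_{\pm} \sin \sigma\, d\sigma$. Douglas's formula states that
$$
\int_{-\pi}^{\pi} v_- \Lambda v_+ = \frac{1}{8\pi} \int_{-\pi}^{\pi} \int_{-\pi}^{\pi} \frac{(v_+(\sigma) - v_+(\tau))(v_-(\sigma) - v_-(\tau))}{\sin^2 \frac{\sigma - \tau}{2}}\, d\sigma\, d\tau.
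$$
Since $v_+ v_- = 0$ and both functions are odd, it reduces to
$$
\int_0^{\pi} v_- \Lambda v_+ = -\frac{1}{4\pi} \int_0^{\pi} \int_0^{\pi} v_+(\sigma) v_-(\tau) \frac{\sin \sigma \sin \tau}{\sin^2 \frac{\sigma - \tau}{2} \sin^2 \frac{\sigma + \tau}{2}}\, d\sigma\, d\tau.
$$
This is at most $-I_+ I_-/(4\pi) \leq -\delta I_-$. On the other hand, $\int_0^{\pi} v_- \Lambda v \geq -\delta I_-$. Subtracting, we get $\int_0^{\pi} v_- \Lambda v_- \leq 0$, and so $v_- = 0$.
\end{proof}

\subsection*{A regularized equation}

Let $S(\alpha) := \sin \alpha$ for $0 \leq \alpha \leq \pi$, and $S(\alpha) := 0$ otherwise.

\begin{Lemma}\label{schauder}
For each $\eps \in (0, 1)$ there are $P \in [2, L]$ and an even $g \in W^{1, 3/2}$ such that
$$
g(x) = \eps + \Big| \int_1^x \omega(s) S(\vartheta(s))\, ds \Big|, \qquad x > 0,
$$
and $P$ is the point of $[2, L]$ nearest to $6 \lambda \kappa \Gamma$.
\end{Lemma}

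\begin{proof}
Start with $P \in [2, L]$ and an odd continuous periodic function $\Theta_0$. Define $\vartheta_0$ from $\Theta_0$ by \eqref{vartheta}, and define an even function $g$ by the displayed formula with $\vartheta_0$ in place of $\vartheta$. Then $g \geq \eps$ and $|dg/d\sigma| \leq C_A |\cos \sigma|^{-1/2}$. So $u = -\frac13 \log g$ stays in a bounded subset of $W^{1, 3/2}$. By dominated convergence it depends continuously on $(\Theta_0, P)$ in that space. The same is true of $\Theta = \CC u$, by the theorem of M.~Riesz.

Send $(\Theta_0, P)$ to $(\Theta, P')$, where $P'$ is the point of $[2, L]$ nearest to $6 \lambda \kappa \Gamma$. In the uniform norm this map is continuous and has relatively compact range. Schauder's theorem provides a fixed point.
\end{proof}

In the next three lemmas, $g$ and $P$ are those of Lemma \ref{schauder}. The function $g$ is nonincreasing on $(0, 1)$ and nondecreasing on $(1, \infty)$. The function $f$ is continuous on the closed half-plane, including $\infty$, and
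\begin{equation}\label{LTheta}
\Lambda \Theta = -\frac{du}{d\sigma} = \frac{1}{3g} \frac{dg}{d\sigma}.
\end{equation}
By \eqref{omega2},
\begin{equation}\label{gupper}
g(x) - \eps \leq C \min \big( L, \big| |x| - 1 \big|^{1/2} \big), \qquad x \in \R.
\end{equation}

\begin{Lemma}\label{angles}
In the first quadrant, $\Theta \geq 0$ and $\psi \leq \pi/2$. The function $\eta \mapsto u(i\eta)$ is nonincreasing on $(0, \infty)$.
\end{Lemma}

\begin{proof}
At points of $(0, 1)$ where $\Theta < 0$ we have $S(\vartheta) = 0$, and hence $\Lambda \Theta = 0$ by \eqref{LTheta}. On $(1, \infty)$ we have $\Lambda \Theta \geq 0$. Lemma \ref{maxpr} with $\delta = 0$ shows that $\Theta \geq 0$ on $(0, \infty)$. As $\Theta$ vanishes on the imaginary axis, it is nonnegative in the quadrant. Writing $z = x + i\eta$, we deduce that $u_{\eta} = -\Theta_x \leq 0$ on that axis.

The harmonic function $\psi$ also vanishes on the imaginary axis, and its upper limit at infinity within the quadrant is at most $0$. If its supremum over the quadrant exceeds $\pi/2$, then the supremum is attained at a point $x_0 > 0$. Near $x_0$ we have $g' \leq 0$ almost everywhere, because $\vartheta > \pi$ at the nearby points of $(1, \infty)$. By the Cauchy--Riemann equations, $\psi_{\eta}(\cdot + i\eta)$ converges locally in $L^1$, as $\eta \to 0^+$, to
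$$
u'(x) + \frac{x}{A^2 + x^2},
$$
which is positive near $x_0$. Hence $\psi(x + i|\eta|)$ is subharmonic near $x_0$. It has a maximum there, so $\psi$ is constant. This contradicts $\psi(i) = 0$.
\end{proof}

Introduce the even, absolutely continuous function
$$
D(x) := \tfrac32 \sgn(|x| - 1) \big( g(x)^{2/3} - \eps^{2/3} \big).
$$
On $(0, \infty)$ we have $D' = \omega g^{-1/3} S(\vartheta) \geq 0$. By \eqref{gupper},
\begin{equation}\label{Dbound}
|D(x)| \leq C \min \big( L^{2/3}, |x - 1|^{1/3} \big), \qquad x \in \R.
\end{equation}
The function
$$
N(z) := \frac{\Phi(z) - \Phi(iT)}{1 + z^2/T^2}
$$
belongs to the Hardy space $H^1(\C_+)$, and therefore
\begin{equation}\label{cauchy}
N(z) = \frac{1}{\pi} \int_{\R} \frac{\Im N(x)}{x - z}\, dx, \qquad z \in \C_+.
\end{equation}
Here $\Im N$ is odd. Lemma \ref{angles} gives $-\pi/2 \leq \vartheta \leq \pi$, so
\begin{equation}\label{ImN}
\Im N = \omega g^{-1/3} \sin \vartheta \leq D' \quad \text{on } (0, \infty),
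\end{equation}
with equality wherever $\vartheta \geq 0$.

We will use the following observation three times. Suppose that $g \leq G$ on $\R$ and that the Poisson integral of $\log(G/g)$ at a point $z$ is at most $C$. Then every interval whose harmonic measure at $z$ is at least $1/5$ contains a point where $g \geq cG$.

\begin{Lemma}\label{lower}
We have $g(0) \geq c$, $g(\sqrt{A}) \geq cL$, and $cL \leq \Gamma \leq CL$.
\end{Lemma}

\begin{proof}
Let $1 \leq \eta \leq \sqrt{A}$. Then $Q(i\eta) \geq 1/(\sqrt{2}\, \eta)$ and $Q(iT) \leq 2/A \leq 1/(5\eta)$. Since $u(iT) \leq u(i\eta)$, we obtain from \eqref{cauchy} and \eqref{ImN} that
\begin{equation}\label{axis}
\frac{e^{u(i\eta)}}{2\eta} \leq \Phi(i\eta) - \Phi(iT) \leq N(i\eta) \leq \frac{2}{\pi} \int_0^{\infty} \frac{x D'(x)}{x^2 + \eta^2}\, dx.
\end{equation}
For $\eta = 1$, an integration by parts and \eqref{Dbound} give
\begin{equation}\label{ui}
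u(i) \leq C.
\end{equation}
Apply the observation with $G = C(1 + |x|)^{1/2}$, $z = i$, and the interval $[0, 1]$. Since $g \leq g(0)$ on this interval, $g(0) \geq c$.

Next, integrate \eqref{axis} over $1 \leq \eta \leq \sqrt{A}$. By the monotonicity of $u(i\eta)$,
$$
\frac{L}{4}\, e^{u(i\sqrt{A})} \leq \int_0^{\infty} D'(x)\, dx \leq C L^{2/3}.
$$
Thus $\Gamma \geq e^{-3u(i\sqrt{A})} \geq cL$, while $\Gamma \leq \sup g \leq CL$. The observation, with $G = CL$, $z = i\sqrt{A}$, and the interval $[1, \sqrt{A}]$, gives $g(\sqrt{A}) \geq cL$.
\end{proof}

\begin{Lemma}\label{positive}
If $\eps$ and $1/A$ are smaller than a certain absolute constant, then $\psi \geq 0$ on $(0, \frac32)$ and $g \geq c \rho^{1/2}$ on $\R$.
\end{Lemma}

\begin{proof}
For small $\eps$, Lemma \ref{lower} gives $\int_0^1 \omega S(\psi)\, dx = g(0) - \eps \geq c$. Since $S \leq 1$, estimate \eqref{omega2} shows that half of this lower bound remains after we remove suitable fixed neighborhoods of $0$ and $1$. As $S(\psi) \leq \max(\psi, 0)$, we conclude that
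\begin{equation}\label{mass}
\int_0^{\pi/2} \max(\psi, 0) \sin \sigma\, d\sigma \geq c.
\end{equation}

Fix a smooth even periodic function $\chi$ which equals $1$ for $|\sigma| \leq 2\pi/3$ and vanishes near $\sigma = \pi$. The function $\chi \beta$ is odd and its $C^4$ norm is at most $C/A$. Expanding it in a sine series, we get $|\Lambda(\chi \beta)| \leq C A^{-1} \sin \sigma$ on $(0, \pi)$. Let $v := \Theta - \chi \beta$, so that $v = \psi$ for $0 < x \leq \sqrt{3}$. At points of $(0, 1)$ where $v < 0$ we have $\Lambda \Theta = 0$, and on $(1, \infty)$ we have $\Lambda \Theta \geq 0$. By \eqref{mass}, Lemma \ref{maxpr} applies to $v$ with $\delta = C/A$ once $A$ is large. This proves the first assertion.

It follows that $0 \leq \vartheta \leq \pi$, and so $\Im N = D'$ on $\R$. Let $0 < r \leq 1$ and $z = 1 + ir$. By \eqref{cauchy} and \eqref{Dbound},
$$
|N(z)| = \Big| \frac{1}{\pi} \int_{\R} \frac{D(x)}{(x - z)^2}\, dx \Big| \leq C r^{-2/3}.
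$$
Also $\Phi(iT) \leq 2 A^{-1} e^{u(i)} \leq C$ by \eqref{ui}. Hence $|\Phi(z)| \leq C r^{-2/3}$. Since $|Q(z)| \geq c r^{-1/2}$, we get $e^{-3u(z)} \geq c r^{1/2}$.

If $r \geq \eps^2$, then $g \leq G := C(r + |x - 1|)^{1/2}$ by \eqref{gupper}, and the Poisson integral of $\log G$ at $z$ is at most $\frac12 \log r + C$. The observation, applied to $[1 - r, 1]$ and to $[1, 1 + r]$, gives $g(1 \pm r) \geq c r^{1/2}$. If $r < \eps^2$, the same bound holds because $g \geq \eps$. Finally, $g(x) \geq g(2) \geq c$ for $x \geq 2$.
\end{proof}

\subsection*{Removing the regularization}

\begin{proof}[Proof of Proposition \ref{exist}]
Write $g_{\eps}$ and $P_{\eps}$ for the objects of Lemma \ref{schauder}. By Lemma \ref{lower}, the corresponding number $6 \lambda \kappa \Gamma$ lies between $c \lambda L$ and $C \lambda L$. If $\lambda \leq 1/C$ and $A \geq A_0(\lambda)$, it belongs to $[2, L]$ and so equals $P_{\eps}$. By Lemmas \ref{angles} and \ref{positive}, $S(\vartheta_{\eps}) = \sin \vartheta_{\eps}$ for small $\eps$.

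The functions $g_{\eps}$ are uniformly bounded and equicontinuous in $\sigma$. Choose a sequence $\eps \to 0$ along which $P_{\eps} \to P$ and $g_{\eps} \to g$ uniformly. Since $c \rho^{1/2} \leq g_{\eps} \leq CL$, we have $u_{\eps} \to u$ in $L^2(d\sigma)$. Hence $f_{\eps} \to f$ locally uniformly in $\C_+$ and, along a subsequence, $\Theta_{\eps} \to \Theta$ almost everywhere on $\R$. Dominated convergence now gives \eqref{system}. Statements (a), (b) and (c) are the limits of \eqref{gupper} and of the estimates in Lemmas \ref{angles}, \ref{lower} and \ref{positive}.
\end{proof}

\section{The profile}\label{profile}

We return to the pair $g$, $P$ of Proposition \ref{exist} and to the variable $t$, with $x = T \tan(t/2)$.

\subsection*{Away from the crest}

The next lemma is the last place where $\lambda$ has to be small, and it fixes the constant $\lambda_0$.

\begin{Lemma}\label{far}
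If $\lambda$ is smaller than a certain absolute constant and $A \geq A_0(\lambda)$, then
$$
0 \leq \Theta(x) \leq \frac{C}{L}, \qquad 0 \leq g(x) - g(A) \leq C \log L, \qquad x \geq A.
$$
\end{Lemma}

\begin{proof}
Let $M := \sup_{x \geq A} \Theta(x)$, which is at most $\pi$. For $s \geq A$ we have
\begin{equation}\label{thetafar}
\vartheta(s) = \Theta(s) + \arctan(A/s),
\end{equation}
so $\sin \vartheta(s) \leq M + A/s$. Using this for $s \geq A$, and $\sin \vartheta \leq 1$ for $s \leq A$, we get from \eqref{omega1} that
\begin{equation}\label{gprime}
0 \leq g'(s) \leq C\, \frac{1/s + M/A}{1 + s^2/T^2} \leq C\, \frac{1 + PM}{s}, \qquad s \geq 2.
\end{equation}

Put $B := \sqrt{A}$. On $\R$ write $u = u_1 + u_2$, where $u_2(x) := u(\max(|x|, B))$. For $x \geq A$,
$$
\Theta(x) = \frac{1}{\pi} \int_{-B}^{B} \frac{u_1(s)}{x - s}\, ds + \frac{1}{3\pi} \int_B^{\infty} \log \Big| \frac{x + s}{x - s} \Big| \frac{g'(s)}{g(s)}\, ds.
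$$
By Proposition \ref{exist} (b), $\int |u_1| \leq C B \log L$. So the first term is at most $C A^{-1/2} \log L \leq C/L$ in modulus. In the second term we use \eqref{gprime}, the bound $g(s) \geq g(B) \geq cL$, and the identity
$$
\int_0^{\infty} \log \Big| \frac{x + s}{x - s} \Big| \frac{ds}{s} = \frac{\pi^2}{2}.
$$
In view of \eqref{Psize}, the result is
$$
M \leq \frac{C(1 + PM)}{L} \leq \frac{C}{L} + C \lambda M.
$$
Thus $M \leq C/L$ when $\lambda$ is small. Integrating the first upper bound in \eqref{gprime} over $[A, \infty)$ gives $g(\infty) - g(A) \leq C(\log P + PM) \leq C \log L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
The number $\log(\Gamma/g(A))$ is the Poisson integral of $\log(g/g(A))$ at $iT$. For $|x| \geq A$ the integrand is $O(L^{-1} \log L)$, by Lemma \ref{far} and $g(A) \geq cL$. The Poisson kernel is at most $1/(\pi T)$, so by Proposition \ref{exist} (b) the interval $[-A, A]$ contributes $O(P^{-1} \log L)$. By \eqref{Psize}, $P \to \infty$ and $\Gamma/g(A) \to 1$ as $A \to \infty$.

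Formula \eqref{defa} now shows that $a \to 1$ uniformly on the set $|x| \geq A$, that is, for $2 \arctan(1/P) \leq |t| \leq \pi$. Also $|a| \leq C$ everywhere, since $g \leq CL$ and $\Gamma \geq cL$. Hence $\langle w_A \rangle \to 0$, and \eqref{energy} gives $w_A \to 0$ in $H^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iv)]
The function $X(t) := t + \CC w_A(t)$ is odd and satisfies $X(t + 2\pi) = X(t) + 2\pi$ and $X' = \Re F$. It suffices to prove that
\begin{equation}\label{strip}
0 < X(t) < \pi, \qquad 0 < t < \pi.
\end{equation}
Indeed, $X(k\pi) = k\pi$, the arcs $k\pi < t < (k + 1)\pi$ of the profile then lie in the disjoint strips $k\pi < X < (k + 1)\pi$, and $w_A$ is strictly monotone on each arc.

Consider first $0 < x \leq A$. There $X = 2 (\mu T)^{-1} \Re Z(x)$, where
$$
Z(z) := \int_0^z \frac{\Phi(s)}{1 + s^2/T^2}\, ds, \qquad \Im z \geq 0, \quad |z| < T.
$$
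On $(0, 1)$ we have $0 \leq \vartheta \leq \pi/2$ and $\vartheta(0^+) = 0$. So $\Re Z > 0$ on $(0, 1]$. Since $\Re Z$ vanishes on the imaginary axis, for $1 < x \leq A$ we may integrate along a quarter circle to get
\begin{equation}\label{arc}
\Re Z(x) = \Re \int_0^{\pi/2} \frac{(1 - iz/A)\, e^{f(z)}}{\sqrt{1 - z^{-2}}\, (1 + z^2/T^2)}\, d\phi, \qquad z = x e^{i\phi}.
\end{equation}
The argument of the numerator is $\psi(z)$, which lies in $[-\arctan(x/A), \pi/2]$ by Proposition \ref{exist} (a). For $0 < \phi < \pi/2$, the argument of the denominator is positive and at most $\frac12 \arcsin x^{-2} + \arcsin \frac14$. Considering $x \leq 2$ and $x \geq 2$ separately, we see that
$$
\arctan(x/A) + \tfrac12 \arcsin x^{-2} + \arcsin \tfrac14 \leq \tfrac{\pi}{4} + \tfrac32 \arcsin \tfrac14 < \tfrac{\pi}{2}.
$$
Hence the integrand in \eqref{arc} has positive real part, and $\Re Z(x) > 0$.

We also have $\Re Z \leq C$ on $(0, A]$. On $(0, 2]$ this follows from $|Z'(x)| \leq C|x - 1|^{-2/3}$, and on $[2, A]$ from \eqref{arc} and \eqref{ef}. Since $\mu T \geq c P \Gamma^{-1/3} \geq c \lambda L^{2/3}$, we obtain \eqref{strip} for $0 < x \leq A$ when $A$ is large.

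For $x \geq A$, Lemma \ref{far} and \eqref{thetafar} give $0 \leq \vartheta < \pi/2$. So on the remaining part of $(0, \pi)$ the function $X$ increases strictly to $X(\pi) = \pi$. This proves \eqref{strip}.
\end{proof}

\subsection*{The corners}

As in the proof of the Stokes conjecture in \cite{AFT}, we magnify the solution near the singular point and show that the limiting problem has only one solution. Here the uniqueness comes from an energy identity. Let $\Sigma := \{\tau = \xi + i\phi : 0 < \phi < \pi\}$.

\begin{Lemma}\label{liouville}
Let $k = p + iq$ be analytic in $\Sigma$, with $k$, $k'$ and $k''$ bounded and continuous on $\overline{\Sigma}$. Put
$$
m_+(\xi) := e^{-3p(\xi)}, \qquad m_-(\xi) := e^{-3p(\xi + i\pi)},
$$
$$
\psi_+(\xi) := q(\xi), \qquad \psi_-(\xi) := q(\xi + i\pi) - \pi/6.
$$
Suppose that $0 \leq \psi_{\pm} \leq \pi/2$ and
\begin{equation}\label{limitode}
m_+' + \tfrac12 m_+ = \cos \psi_+, \qquad m_-' + \tfrac12 m_- = \sin \psi_-.
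\end{equation}
Then $k \equiv i\pi/3$.
\end{Lemma}

\begin{proof}
Let $\alpha(s) := \arccos \min(s, 1)$ for $s \geq 0$. This function is nonincreasing, and by \eqref{limitode},
$$
q(\xi) = \alpha(\tfrac12 m_+ + m_+'), \qquad q(\xi + i\pi) = \tfrac{2\pi}{3} - \alpha(\tfrac12 m_- + m_-').
$$
The outer normal derivative $\partial_n q$ equals $m_+'/(3m_+)$ on the lower edge of $\Sigma$ and $-m_-'/(3m_-)$ on the upper edge. Since $\big( \alpha(\frac12 m + m') - \alpha(\frac12 m) \big) m' \leq 0$, on these two edges we have, respectively,
$$
q\, \partial_n q \leq \alpha(\tfrac12 m_+) \frac{m_+'}{3 m_+}, \qquad q\, \partial_n q \leq \Big( \alpha(\tfrac12 m_-) - \frac{2\pi}{3} \Big) \frac{m_-'}{3 m_-}.
$$
The right sides are the derivatives of $E_+(m_+)$ and $E_-(m_-)$, for suitable functions $E_{\pm} \in C^1(0, \infty)$. By Green's formula,
\begin{equation}\label{green}
\int_{-s}^{s} \int_0^{\pi} |k'|^2\, d\phi\, d\xi \leq \Big[ E_+(m_+) + E_-(m_-) + \int_0^{\pi} q\, q_{\xi}\, d\phi \Big]_{\xi = -s}^{\xi = s}.
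\end{equation}
The right side is bounded in $s$, so $k' \in L^2(\Sigma)$. As $k''$ is bounded, $k' \to 0$ uniformly as $\xi \to \pm\infty$.

It follows that $m_{\pm}'$, $m_+ - m_-$ and $\psi_+ - \psi_- - \pi/6$ tend to zero at both ends. By \eqref{limitode}, so does $\cos \psi_+ - \sin(\psi_+ - \pi/6)$. As a function of $\psi_+ \in [0, \pi/2]$, this expression is strictly decreasing and vanishes at $\pi/3$. Hence $\psi_+ \to \pi/3$ and $m_{\pm} \to 1$ at both ends. The right side of \eqref{green} therefore tends to zero as $s \to \infty$. So $k$ is constant, and the constant is $i\pi/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (v)]
Here $A$ is fixed. Let $\omega_0 > 0$ be the limit of $|x - 1|^{1/2} \omega(x)$ as $x \to 1$. For $\tau \in \overline{\Sigma}$ with $\xi \leq -1$, put
$$
K(\tau) := f(1 + e^{\tau}) + \frac{\tau}{6} + \frac13 \log \omega_0 - i \beta(1).
$$
This function is bounded, by \eqref{ef} and Proposition \ref{exist} (a). On the lower and upper edges, $e^{-3 \Re K}$ equals
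$$
M_{\pm}(\xi) := \omega_0^{-1} e^{-\xi/2} g(1 \pm e^{\xi}).
$$
As $\xi \to -\infty$, we have $\Im K(\tau) = \psi(1 + e^{\tau}) + \phi/6 + o(1)$ and, by \eqref{system},
$$
M_+' + \tfrac12 M_+ = \cos \psi(1 + e^{\xi}) + o(1), \qquad M_-' + \tfrac12 M_- = \sin \psi(1 - e^{\xi}) + o(1).
$$
In particular $\Re K$ is uniformly Lipschitz on the edges. By Privalov's theorem, $K$ is uniformly $C^{1/2}$ for $\xi \leq -2$.

Thus every sequence $\xi_n \to -\infty$ has a subsequence along which $K(\cdot + \xi_n)$ converges, locally uniformly on $\overline{\Sigma}$, to a bounded and uniformly $C^{1/2}$ function $k$, analytic in $\Sigma$. The limit satisfies \eqref{limitode}, and $0 \leq \psi_{\pm} \leq \pi/2$ by Proposition \ref{exist} (a). Two more applications of \eqref{limitode} and Privalov's theorem show that $k'$ and $k''$ are bounded and continuous on $\overline{\Sigma}$. By Lemma \ref{liouville}, $k \equiv i\pi/3$.

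Therefore $\psi(1^-) = \pi/6$ and $\psi(1^+) = \pi/3$, which means that
$$
\vartheta(1^-) = \frac{\pi}{6}, \qquad \vartheta(1^+) = \frac{5\pi}{6}.
$$
The unit tangent of the profile is $(\cos \vartheta, -\sin \vartheta)$. So the two arcs which meet at $t = t_A$ issue from their common point in the directions $(-\cos \frac{\pi}{6}, \pm \sin \frac{\pi}{6})$. The corner at $-t_A$ is the mirror image of this one.
\end{proof}

\begin{Remark}
By Theorem \ref{main} (ii), we cannot replace $o$ by $O$ in Theorem \ref{criterion}, nor the closure of $L^{\infty}$ by all of $L^{3/2, \infty}$ in Corollary \ref{sufficient}. If H\"older continuity is the only additional assumption, then $C^{1/2}$ implies \eqref{bernoulli} and $C^{1/3}$ does not. We do not know what happens for the exponents in between.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{AFT}
C.~J. Amick, L.~E. Fraenkel, and J.~F. Toland, On the Stokes conjecture for the wave of extreme form, {\em Acta Math.} 148 (1982), 193--214.

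\bibitem{Babenko}
K.~I. Babenko, Some remarks on the theory of surface waves of finite amplitude, {\em Soviet Math. Dokl.} 35 (1987), 599--603.

\bibitem{BDT}
B.~Buffoni, E.~N. Dancer, and J.~F. Toland, The regularity and local bifurcation of steady periodic water waves, {\em Arch. Ration. Mech. Anal.} 152 (2000), 207--240.

\bibitem{CCFS}
A.~Cheskidov, P.~Constantin, S.~Friedlander, and R.~Shvydkoy, Energy conservation and Onsager's conjecture for the Euler equations, {\em Nonlinearity} 21 (2008), 1233--1252.

\bibitem{CET}
P.~Constantin, W.~E, and E.~S. Titi, Onsager's conjecture on the energy conservation for solutions of Euler's equation, {\em Comm. Math. Phys.} 165 (1994), 207--209.

\bibitem{Garnett}
J.~B. Garnett, {\em Bounded analytic functions}, Springer, New York, 2007.

\bibitem{KN}
G.~Keady and J.~Norbury, On the existence theory for irrotational water waves, {\em Math. Proc. Cambridge Philos. Soc.} 83 (1978), 137--157.

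\bibitem{Plotnikov}
P.~I. Plotnikov, A proof of the Stokes conjecture in the theory of surface waves, {\em Stud. Appl. Math.} 108 (2002), 217--244. Russian original, 1982.

\bibitem{Sh}
E.~Shargorodsky, The Riemann--Hilbert problem with a vanishing coefficient that arises in nonlinear hydrodynamics, lecture slides, LMS Durham Symposium, \url{https://maths.durham.ac.uk/lms/082/Talks/shargorodsky.pdf}.

\bibitem{ST1}
E.~Shargorodsky and J.~F. Toland, A Riemann--Hilbert problem and the Bernoulli boundary condition in the variational theory of Stokes waves, {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 20 (2003), 37--52.

\bibitem{ST2}
E.~Shargorodsky and J.~F. Toland, Riemann--Hilbert theory for problems with vanishing coefficients that arise in nonlinear hydrodynamics, {\em J. Funct. Anal.} 197 (2003), 283--300.

\bibitem{ST3}
E.~Shargorodsky and J.~F. Toland, Bernoulli free-boundary problems, {\em Mem. Amer. Math. Soc.} 196 (2008), no.~914.

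\bibitem{Toland78}
J.~F. Toland, On the existence of a wave of greatest height and Stokes's conjecture, {\em Proc. Roy. Soc. London Ser. A} 363 (1978), 469--485.

\bibitem{Toland96}
J.~F. Toland, Stokes waves, {\em Topol. Methods Nonlinear Anal.} 7 (1996), 1--48.

\bibitem{Toland00}
J.~F. Toland, Stokes waves in Hardy spaces and as distributions, {\em J. Math. Pures Appl.} 79 (2000), 901--917.

\bibitem{Zygmund}
A.~Zygmund, {\em Trigonometric series}, third edition, Cambridge University Press, Cambridge, 2002.

\end{thebibliography}

\end{document}
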